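\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Simplicial Covers of the Cube and Floating Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the least number of simplices whose union is the $n$-dimensional cube is $(\pi/e+o(1))^n\,n^{n/2}$, whether or not their vertices have to be vertices of the cube. This improves the known lower bounds for triangulations and dissections of the cube by an exponential factor.

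The constant comes from a weighted volume, which we bound on every simplex by means of its floating bodies. The matching covers are built from almost orthogonal two-valued matrices, which we construct for arbitrary column densities.
\end{abstract}

A \emph{$0/1$-simplex} is an $n$-dimensional simplex spanned by vertices of the cube $I^n=[0,1]^n$. The \emph{covering number} $\cov(I^n)$ is the least number of $0/1$-simplices whose union is $I^n$. A cover is a \emph{dissection} if the simplices have disjoint interiors, and a \emph{triangulation} if they meet face to face. The question of how many simplices are needed is known as the simplexity problem. It goes back to Mara \cite{Mara}; see also \cite[Problem C9]{CFG}. Smallest triangulations are known for $n\le 7$ \cite{HA}. Bliss and Su \cite{BS} bounded the covering number in low dimensions and showed that it is a lower bound even for triangulations with additional vertices.

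\smallskip
In high dimensions, Hadamard's inequality gives $\cov(I^n)\ge(2/e-o(1))^n n^{n/2}$. Smith \cite{Smith} replaced Euclidean by hyperbolic volume and raised the constant $2/e$ to $\sqrt6/e=0.901\ldots$. His argument allows additional vertices. For dissections without additional vertices, Glazyrin \cite{Glazyrin} proved the lower bound
\begin{equation}\label{eqn:glazyrin}
(n+1)^{\frac{n-1}{2}},
\end{equation}
which corresponds to the constant $1$. The best published upper bound that we know, also for covers, is $O(0.816^n\,n!)$. It is due to Orden and Santos \cite{OS}, who built on work of Haiman \cite{Haiman}.

\medskip
In this article we find the exact constant for covers. It is $\pi/e=1.155\ldots$.

Our lower bound shares an ingredient with the work of Besau, Sch\"utt and Werner \cite{BSW} on weighted floating bodies of polytopes, which extends \cite{Schuett}. They reduce a weighted volume to flag simplices, freeze the weight locally, and evaluate what remains by the caps of a simplex at a vertex. The contribution of a simplex does not depend on its shape, and so a metric quantity counts combinatorial objects. We use these caps, though not their limit theorem, with the dimension tending to infinity. For a suitable weight on the cube, the caps at a vertex give a universal bound for the weighted volume of a simplex (Section 2). The main work is to show that this bound is nearly attained throughout the cube (Section 3), and that the simplices attaining it can be arranged into a cover (Section 4).

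\section{Statement of the Main Results}

For $t\in(0,1)$, $x\in(0,1)^n$ and Borel sets $A\subset I^n$ we put
\begin{equation*}
w(t)=\frac{1}{\sqrt{t(1-t)}},\qquad \psi(x)=\prod_{i=1}^n w(x_i),\qquad \Psi(A)=\int_A\psi .
\end{equation*}
The same letters are used in every dimension. The weight $w$ is familiar in statistics as the Jeffreys prior of a coin, and $\Psi(I^n)=\pi^n$.

For $Q\subset I^n$, let $\cov(Q)$ be the least number of $0/1$-simplices whose union contains $Q$. Define $\cov^*(Q)\le\cov(Q)$ in the same way, allowing all $n$-simplices contained in $I^n$. Unless written otherwise, intervals are closed and have positive length. If $\mathcal J$ is a family of intervals, then a \emph{$\mathcal J$-box} is a product of members of $\mathcal J$.

\begin{theorem}\label{thm:main}
Let $\mathcal J$ be a finite family of intervals in $[0,1]$. Then, as $n\to\infty$,
\begin{equation}\label{eqn:main}
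\cov(Q)=e^{o(n)}\,\Psi(Q)\left(\frac{\sqrt n}{e}\right)^{n},
\end{equation}
uniformly over all $\mathcal J$-boxes $Q\subset I^n$. The same formula holds for $\cov^*(Q)$.
\end{theorem}

The choice $\mathcal J=\{[0,1]\}$ gives the result announced above.

\begin{corollary}\label{cor:main}
We have
\begin{equation*}
\lim_{n\to\infty}\frac{\cov(I^n)^{1/n}}{\sqrt n}=\lim_{n\to\infty}\frac{\cov^*(I^n)^{1/n}}{\sqrt n}=\frac{\pi}{e}.
\end{equation*}
In particular, every triangulation and every dissection of $I^n$, with or without additional vertices, has at least $(\pi/e-o(1))^n n^{n/2}$ simplices.
\end{corollary}

It follows that the weight $\psi$ is optimal: for any probability measure on $I^n$ some $0/1$-simplex has mass at least $1/\cov(I^n)$, so no other choice of measure in Smith's argument gives a larger constant. The simplices in our covers overlap. We do not decide whether dissections or triangulations attain the constant $\pi/e$.

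The upper bound rests on the existence of large simplices with a prescribed centroid. At the center of the cube these come from Hadamard matrices. At other points we need a new construction.

\begin{theorem}\label{thm:large}
Let $\eta\in(0,\frac12)$ and $\varepsilon>0$. If $m$ is large enough, then for every $p\in[\eta,1-\eta]^m$ there is a $0/1$-simplex $S\subset I^m$ with centroid $c$ such that
\begin{equation*}
\|c-p\|_\infty\le\varepsilon\qquad\text{and}\qquad \psi(p)\vol_m(S)\ge\left(\frac{e^{1-\varepsilon}}{\sqrt m}\right)^{m}.
\end{equation*}
\end{theorem}

Section 5 contains two applications. We show that \eqref{eqn:glazyrin} is the exact exponential rate for covering a fixed fraction of the volume of the cube. We also find the growth of the largest determinant of a $0/1$-matrix with a given density of ones in each column.

\section{Flag Simplices and the Weighted Volume of a Simplex}

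Throughout this section $S=[z_0,\dots,z_n]$ is an arbitrary $n$-simplex in $I^n$.

\subsection{The weight on a floating body}

For $x\in S$ let $v_S(x)$ be the least volume of $S\cap H^+$, where $H^+$ is a closed half-space containing $x$. On the convex floating body $S_\delta$ of \cite{BL,SW} we have $v_S\ge\delta$. Hence the next lemma bounds $\psi$ on $S_\delta$ in terms of $n$ and $\delta$ alone.

\begin{lemma}\label{lem:floating}
For every interior point $x$ of $S$ we have $\psi(x)\,v_S(x)\le(e/\sqrt n)^n$.
\end{lemma}

\begin{proof}
Let $\lambda_0,\dots,\lambda_n$ be the barycentric coordinates of $x$. The matrix with rows $\sqrt{\lambda_j}\,(1,z_j-x)$ has determinant $\pm\, n!\vol_n(S)\sqrt{\lambda_0\cdots\lambda_n}$. Its first column has norm $1$, and the other columns have squared norms
\begin{equation*}
\sum_{j=0}^n\lambda_j(z_j)_i^2-x_i^2\le x_i(1-x_i),\qquad i=1,\dots,n.
\end{equation*}
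By Hadamard's inequality,
\begin{equation}\label{eqn:hadamard}
n!\,\vol_n(S)\,\psi(x)\le(\lambda_0\cdots\lambda_n)^{-1/2}.
\end{equation}
For the centroid of a $0/1$-simplex this inequality appears in \cite{Glazyrin}.

The flag simplices of the barycentric subdivision of $S$ correspond to the orderings of the barycentric coordinates. After relabeling, $x$ lies in the flag simplex $\{\lambda_0\ge\dots\ge\lambda_n\}$, whose flag starts at $z_0$. Then $\lambda_0\ge1/(n+1)$ and $\lambda_1\cdots\lambda_n\le n^{-n}$. The hyperplane through the points $z_0+n\lambda_j(z_j-z_0)$, $j=1,\dots,n$, contains $x$. The cap it cuts off at $z_0$ has volume at most $n^n\lambda_1\cdots\lambda_n\vol_n(S)$. By \eqref{eqn:hadamard} and $n!\ge\sqrt{2\pi n}\,(n/e)^n$, we conclude
\begin{equation*}
\psi(x)\,v_S(x)\le\frac{n^n}{n!}\sqrt{\frac{\lambda_1\cdots\lambda_n}{\lambda_0}}\le\frac{\sqrt{n+1}\,n^{n/2}}{n!}\le\left(\frac{e}{\sqrt n}\right)^n.\qedhere
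\end{equation*}
\end{proof}

\subsection{Freezing the weight}

For $\varepsilon>0$ put $w_\varepsilon(t)=(t(1-t)+\varepsilon)^{-1/2}$, and define $\psi_\varepsilon\le\psi$ and $\Psi_\varepsilon$ accordingly. Since $|(\ln w_\varepsilon)'|\le1/(2\varepsilon)$, we have
\begin{equation}\label{eqn:lipschitz}
|\ln\psi_\varepsilon(x)-\ln\psi_\varepsilon(y)|\le\frac{\|x-y\|_1}{2\varepsilon},\qquad x,y\in I^n.
\end{equation}

\begin{proposition}[Weighted Volume Bound]\label{prop:volume}
For fixed $\varepsilon>0$ we have $\Psi_\varepsilon(S)\le e^{o(n)}(e/\sqrt n)^n$, uniformly over all $n$-simplices $S\subset I^n$.
\end{proposition}

\begin{proof}
We use Maurey's sampling argument \cite{Pisier}. Let $k=\lceil n^{2/3}\rceil$ and $x\in S$. Choose $k$ vertices of $S$ independently, with probabilities given by the barycentric coordinates of $x$, and let $Y$ be their average. Then $Y_i$ has mean $x_i$ and variance at most $1/(4k)$, so that $\mathbb E\|Y-x\|_1\le n/(2\sqrt k)$. Intersecting $S$ with $\ell_1$-balls about all possible averages, we cover $S$ by at most $(n+1)^k$ convex sets $A\subset S$ of $\ell_1$-diameter at most $n/\sqrt k$.

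Suppose that $A$ has positive volume and centroid $a$. By Gr\"unbaum's inequality \cite{Gruenbaum}, every closed half-space containing $a$ contains at least the fraction $1/e$ of the volume of $A$. Thus $\vol_n(A)\le e\,v_S(a)$. By \eqref{eqn:lipschitz} and Lemma \ref{lem:floating},
\begin{equation*}
\Psi_\varepsilon(A)\le e^{\frac{n}{2\varepsilon\sqrt k}}\,\psi(a)\vol_n(A)\le e^{1+\frac{n}{2\varepsilon\sqrt k}}\left(\frac{e}{\sqrt n}\right)^n.
\end{equation*}
Summing over the sets $A$ gives the claim.
\end{proof}

\section{Large Simplices with Prescribed Centroid}

In this section we prove Theorem \ref{thm:large}. We write $\|A\|_F$ for the Frobenius norm of a matrix and $\|A\|_*$ for its trace norm, the sum of its singular values. The trace norm does not increase when we pass to a submatrix or multiply by an orthogonal projection. It is additive on matrices whose row spaces are mutually orthogonal and whose column spaces are mutually orthogonal.

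\begin{definition}[$p$-valued arrays and admissible groups]
For $p\in(0,1)$, a function, vector or matrix is \emph{$p$-valued} if each of its entries equals $(1-p)w(p)$ or $-p\,w(p)$.

A group is \emph{admissible} if it has the form $\Z_2^a\times\Z_3^b$. On the functions on such a group, $\Pi$ denotes the orthogonal projection onto the span of the characters of order $6$. A \emph{spectrum} is a nonempty set of characters of order $6$ that is closed under complex conjugation.
\end{definition}

A $p$-valued function with mean $0$ has mean square $1$. We work with two primes because of the following consequence of the density of irrational rotations: for $q\in\{3,12\}$ and every $\ell$,
\begin{equation}\label{eqn:dense}
\text{the ratios of consecutive elements of $\{2^iq^j:i,j\ge\ell\}$ tend to $1$.}
\end{equation}

\subsection{Equalizing the singular values}

The first step produces a $p$-valued matrix of small rank whose nonzero singular values are almost equal. Each Fourier coefficient of a fixed function is spread by an auxiliary oscillation, an idea taken from the theory of flat polynomials (cf.\ \cite{Kahane}).

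\begin{lemma}\label{lem:seed}
Let $p\in(0,1)$ be a dyadic rational and $\delta\in(0,1)$. There are an admissible group $G$, a spectrum $\Sigma$ of $G$ and a $p$-valued matrix $M$, indexed by $G\times G$, such that
\begin{enumerate}
\item[i)] every column of $M$ has mean square $1$,
\item[ii)] the rows and columns of $\Pi M\Pi$ lie in the span of $\Sigma$,
\item[iii)] $\|\Pi M\Pi\|_*\ge(1-\delta)\,|G|\sqrt{|\Sigma|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r\ge2$ with $2^rp\in\Z$, and a $p$-valued function $F$ with mean $0$ on $V=\Z_2^r$. Write
\begin{equation*}
F=\sum_{k\in K}c_k\chi_k,\qquad \chi_k(u)=(-1)^{k\cdot u},
\end{equation*}
with all $c_k\neq0$. Then $0\notin K$ and $\sum c_k^2=1$.

The real $0/1$-matrix $(k\cdot v)$, indexed by $k,v\in V\setminus\{0\}$, is invertible. Indeed, its Gram matrix has entries $2^{r-1}$ on the diagonal and $2^{r-2}$ off the diagonal. Hence there are real numbers $t_v$, $v\neq0$, with
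\begin{equation*}
\sum_{v:\,k\cdot v=1}t_v=\ln c_k^2\qquad\text{for all $k\in K$.}
\end{equation*}
Fix $\ell$ with $2\cdot3^{-\ell}<\delta$, and let $\tau\to\infty$. By \eqref{eqn:dense} there are integers $n_v$ of the form $2^i12^j$, $i,j\ge\ell$, with $\ln n_v=t_v+\tau+o(1)$. Put
\begin{equation*}
s_k=\prod_{v:\,k\cdot v=1}n_v,\qquad s=\sum_{k\in K}s_k .
\end{equation*}
Each product has $2^{r-1}$ factors, and therefore
\begin{equation}\label{eqn:ranks}
s_k/s\to c_k^2\qquad\text{as $\tau\to\infty$.}
\end{equation}

Let $Z_v$ be an admissible group of order $n_v$. Kronecker products of Hadamard matrices of orders $2$ and $12$ give a Hadamard matrix $H_v=((-1)^{h_v(z,z')})$ indexed by $Z_v\times Z_v$. We set $G=V\times\prod_{v\ne0}Z_v$ and
\begin{equation*}
M\big((u,z),(u',z')\big)=F\Big(u+u'+\sum_{v\neq0}h_v(z_v,z_v')\,v\Big).
\end{equation*}
This matrix is $p$-valued, and averaging over $u$ shows i). Expanding $F$, we find $M=\sum_{k\in K}c_kM_k$, where
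\begin{equation*}
M_k\big((u,z),(u',z')\big)=\chi_k(u)\chi_k(u')\prod_{v:\,k\cdot v=1}H_v(z_v,z_v').
\end{equation*}
The matrix $M_k$ is a Kronecker product of Hadamard matrices and $\pm1$-matrices of rank one. So it has $s_k$ nonzero singular values, all equal to $|G|/\sqrt{s_k}$. Its row space and its column space are both spanned by the $s_k$ characters
\begin{equation}\label{eqn:characters}
\chi_k(u)\prod_{v:\,k\cdot v=1}\xi_v(z_v),\qquad\text{$\xi_v$ a character of $Z_v$.}
\end{equation}
Different $k$ give disjoint sets of characters. All of them have even order, and for each $k$ at most $3^{-\ell}s_k$ have order $2$. Let $\Sigma$ consist of the characters \eqref{eqn:characters} of order $6$, for all $k\in K$. Then ii) holds and $|\Sigma|\le s$.

Finally, $M_k-\Pi M_k\Pi=(1-\Pi)M_k+\Pi M_k(1-\Pi)$. Both summands have rank at most $3^{-\ell}s_k$ and operator norm at most $|G|/\sqrt{s_k}$. Hence
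\begin{equation*}
\|\Pi M\Pi\|_*=\sum_{k\in K}|c_k|\,\|\Pi M_k\Pi\|_*\ge(1-2\cdot3^{-\ell})\,|G|\sum_{k\in K}|c_k|\sqrt{s_k}.
\end{equation*}
By \eqref{eqn:ranks} the last sum is $(1+o(1))\sqrt s$. This proves iii) for large $\tau$.
\end{proof}

\subsection{Packing spectra}

We use the following theorem of Pippenger, which extends \cite{FR}; see \cite{PS} and \cite[Sec.~4.7]{AS}. \emph{For every $h\ge1$ and $\delta>0$ there is $\gamma>0$ with the following property. If a finite $h$-uniform hypergraph is regular of degree $D\ge1$, and any two vertices lie in at most $\gamma D$ common edges, then some family of disjoint edges covers all but at most the fraction $\delta$ of the vertices.}

For a surjective homomorphism $\varphi:B\to G$ and a spectrum $\Sigma$ of $G$, we write $\varphi^*\Sigma=\{\xi\circ\varphi:\xi\in\Sigma\}$. The map $\xi\mapsto\xi\circ\varphi$ is injective and preserves the order of characters.

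\begin{lemma}\label{lem:packing}
Let $\Sigma$ be a spectrum of an admissible group $G$ and let $\delta>0$. For every sufficiently large $T$ there are an admissible group $B$ and surjective homomorphisms $\varphi_1,\dots,\varphi_T:B\to G$ such that the sets $\varphi_t^*\Sigma$ are pairwise disjoint and
\begin{equation*}
T|\Sigma|\le|B|\le(1+\delta)\,T|\Sigma| .
\end{equation*}
\end{lemma}

\begin{proof}
Let $B=\Z_2^a\times\Z_3^b$ with $a$ and $b$ large. We form a hypergraph whose vertices are the conjugate pairs of characters of $B$ of order $6$. Its edges are given by the sets $\varphi^*\Sigma$, for all surjective homomorphisms $\varphi:B\to G$. Each edge has $h=|\Sigma|/2$ vertices.

A vertex amounts to a nonzero vector in $\Z_2^a$ together with a line through the origin in $\Z_3^b$. So there are $(2^a-1)(3^b-1)/2$ vertices. The group $\mathrm{GL}_a(\Z_2)\times\mathrm{GL}_b(\Z_3)$ acts on the hypergraph and is transitive on the vertices. Hence the hypergraph is regular, of degree $D$ say. Under the stabilizer of a vertex, every other vertex has an orbit of size at least
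\begin{equation*}
L=\min\{2^a-2,\ (3^b-3)/2\}.
\end{equation*}
The codegrees at a fixed vertex add up to $(h-1)D$ and are constant on these orbits. So they are at most $hD/L$.

By Pippenger's theorem there is $\ell$ such that, for all $a,b\ge\ell$, we find at least $|B|/((1+\delta/2)|\Sigma|)$ disjoint edges. For large $T$, \eqref{eqn:dense} provides $a,b\ge\ell$ with $(1+\delta/2)T|\Sigma|\le|B|\le(1+\delta)T|\Sigma|$.
\end{proof}

We now assemble copies of the matrices of Lemma \ref{lem:seed} into a matrix of almost full rank. The block pattern is in the spirit of the constructions of symmetric designs by Wallis \cite{Wallis} and McFarland \cite{McFarland}.

\begin{proposition}[Almost Orthogonal Columns]\label{prop:matrix}
Let $\mathcal P\subset(0,1)$ be a finite set of dyadic rationals and let $\delta>0$. If $N=m+1$ is large enough, then for every $p\in\mathcal P^m$ there are vectors $f_0,\dots,f_m\in\R^N$ and an orthonormal basis $u_0,\dots,u_m$ of $\R^N$ such that $f_0=(1,\dots,1)$, the vector $f_i$ is $p_i$-valued for $i\ge1$, and
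\begin{equation}\label{eqn:almost}
\sum_{i=0}^m\big\|N^{-1/2}f_i-u_i\big\|_2^2\le\delta N .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\delta<1/10$. It is enough to prove \eqref{eqn:almost} with $O(\delta)$ in place of $\delta$, where implied constants depend only on $\mathcal P$.

\emph{The rows.} For each $q\in\mathcal P$ fix a triple $(G,\Sigma,M)$ as in Lemma \ref{lem:seed}. We call $q$ its type and write $s(q)=|\Sigma|$. Let $m_q=|\{i:p_i=q\}|$ and fix $L\ge\delta^{-1}\sum_q s(q)$. Form a list in which the triple of type $q$ occurs $\lfloor Lm_q/(m\,s(q))\rfloor$ times. The sizes of the spectra in the list add up to at least $(1-\delta)L$. So type $q$ accounts for at most the fraction
\begin{equation}\label{eqn:fraction}
\frac{m_q}{(1-\delta)m}
\end{equation}
of this sum. As $m$ and $p$ vary, only finitely many lists occur. Hence all thresholds below can be chosen uniformly.

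The spectra in the list are disjoint when regarded as sets of characters of the product of the groups in the list. Apply Lemma \ref{lem:packing} to their union, with a fixed large number $T_0$ of homomorphisms, and compose these with the projections onto the factors. Replace the list by $T_0$ copies of itself, and denote the new list by $(G_\rho,\Sigma_\rho,M_\rho)_\rho$. We have obtained an admissible group $B$ and surjective homomorphisms $\varphi_\rho:B\to G_\rho$ such that the sets $\varphi_\rho^*\Sigma_\rho$ are pairwise disjoint and
\begin{equation}\label{eqn:rows}
\frac{|B|}{1+\delta}\le\sum_\rho|\Sigma_\rho|\le|B| .
\end{equation}

\emph{The columns.} Put $T=\lfloor(1-2\delta)m/|B|\rfloor$ and $N_0=T|B|$. For large $m$ we have $N_0\ge(1-3\delta)N$, and Lemma \ref{lem:packing} applies with this $T$ to every $\Sigma_\rho$. It gives groups $B_\rho$ with
\begin{equation}\label{eqn:columns}
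T|\Sigma_\rho|\le|B_\rho|\le(1+\delta)T|\Sigma_\rho|
\end{equation}
and surjective homomorphisms $\varphi_{\rho,t}:B_\rho\to G_\rho$, $t=1,\dots,T$. For fixed $\rho$ the sets $\varphi_{\rho,t}^*\Sigma_\rho$ are pairwise disjoint. Let $A$ be the block matrix with block rows $t$, block columns $\rho$, and blocks
\begin{equation*}
A_{t,\rho}(x,y)=M_\rho\big(\varphi_\rho(x),\varphi_{\rho,t}(y)\big),\qquad x\in B,\ y\in B_\rho .
\end{equation*}
It has $N_0$ rows and at least $N_0/(1+\delta)$ columns. Each column has mean square $1$.

\emph{The trace norm.} Replacing every block by $\Pi A_{t,\rho}\Pi$ does not increase $\|A\|_*$. The new block is the pull-back of $\Pi M_\rho\Pi$ under $\varphi_\rho$ and $\varphi_{\rho,t}$. Its nonzero singular values are those of $\Pi M_\rho\Pi$, multiplied by $\sqrt{|B||B_\rho|}/|G_\rho|$. Its columns lie in the span of $\varphi_\rho^*\Sigma_\rho$ and its rows in the span of $\varphi_{\rho,t}^*\Sigma_\rho$. So two blocks in the same block row have orthogonal column spaces, and two blocks in the same block column have orthogonal row spaces. Therefore the trace norms of all the blocks add up. By Lemma \ref{lem:seed} iii), \eqref{eqn:columns} and \eqref{eqn:rows},
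\begin{equation*}
\|A\|_*\ge(1-\delta)\sum_{t,\rho}\sqrt{|B|\,|B_\rho|\,|\Sigma_\rho|}\ge(1-\delta)\,T\sqrt{T|B|}\sum_\rho|\Sigma_\rho|\ge\frac{1-\delta}{1+\delta}\,N_0^{3/2}.
\end{equation*}

\emph{Completion.} By \eqref{eqn:fraction}, \eqref{eqn:rows} and \eqref{eqn:columns}, the number of columns of $A$ of type $q$ is at most
\begin{equation*}
\frac{1+\delta}{1-\delta}\,\frac{N_0}{m}\,m_q\le m_q .
\end{equation*}
Hence, after reordering its columns, $A$ is a submatrix of an $N\times N$ matrix $A'=(f_0,\dots,f_m)$ with columns of the required kind. We choose the missing entries arbitrarily among the allowed values. They are $O(\delta)N^2$ in number and are bounded in terms of $\mathcal P$. Thus
\begin{equation*}
\|A'\|_F^2\le(1+O(\delta))N^2\qquad\text{and}\qquad\|A'\|_*\ge(1-O(\delta))N^{3/2}.
\end{equation*}
If $U$ is the orthogonal factor in a polar decomposition of $A'$, then
\begin{equation*}
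\|N^{-1/2}A'-U\|_F^2=N^{-1}\|A'\|_F^2+N-2N^{-1/2}\|A'\|_*=O(\delta)N .\qedhere
\end{equation*}
\end{proof}

\subsection{From singular values to volume}

The matrix in Proposition \ref{prop:matrix} may still be singular, and a few of its columns may have the wrong mean. We repair both defects by exchanging a small fraction of the columns.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Since $\ln w$ is uniformly continuous on compact subsets of $(0,1)$, it is enough to treat $p\in\mathcal P^m$ for a fixed finite set $\mathcal P\subset(0,1)$ of dyadic rationals. Let $\gamma>0$ be small. Apply Proposition \ref{prop:matrix} with $\delta=\gamma^3/7$ and put $a_i=N^{-1/2}f_i$.

We keep the unit vector $a_0$ and go through $i=1,\dots,m$. We keep $a_i$ if $|a_i\cdot a_0|\le\gamma$ and if $a_i$ has distance at least $1-\gamma$ from the span of the vectors kept before. By \eqref{eqn:almost}, $\sum_i(a_i\cdot a_0)^2\le2+2\delta N$. So the first condition fails at most $(2+2\delta N)/\gamma^2$ times.

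Let $K$ be the set of indices kept, and let $P$ be the orthogonal projection onto the span of the $a_i$, $i\in K$. Since $\sum_i\|Pu_i\|_2^2=|K|$, we have
\begin{equation*}
\sum_{i\notin K}\|Pu_i\|_2^2=\sum_{i\in K}\|u_i-Pu_i\|_2^2\le\sum_{i\in K}\|u_i-a_i\|_2^2\le\delta N .
\end{equation*}
If the second condition fails for $i$, then $\|a_i-Pa_i\|_2<1-\gamma$, and hence $\|Pu_i\|_2+\|a_i-u_i\|_2>\gamma$. This happens at most $4\delta N/\gamma^2$ times. For large $N$, the number $r$ of rejected indices is therefore at most $\gamma N$.

We replace the rejected vectors $f_i$ one at a time. Suppose that the kept vectors and the replacements chosen so far span a subspace $W$ of codimension $l\ge1$. Let $f$ be a random $p_i$-valued vector with independent entries of mean $0$. Its squared distance from $W$ has expectation $l$ and is always $O(N)$. By Hoeffding's inequality, the average of its entries lies in $[-\gamma,\gamma]$ except with probability exponentially small in $N$. So, for large $N$, some $f$ with average in $[-\gamma,\gamma]$ has squared distance at least $l/2$ from $W$. We take it as the new $f_i$. In the end
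\begin{align*}
|\det(f_0,\dots,f_m)|&\ge N^{N/2}(1-\gamma)^N\left(\frac{r!}{(2N)^r}\right)^{1/2}\\
&\ge N^{N/2}(1-\gamma)^N\left(\frac{\gamma}{2e}\right)^{\gamma N/2}.
\end{align*}

The $N\times m$ matrix with columns $p_if_0+f_i/w(p_i)$ has entries $0$ and $1$. Its rows span a $0/1$-simplex $S$ whose centroid $c$ satisfies $\|c-p\|_\infty\le\gamma$, and
\begin{equation*}
m!\,\psi(p)\vol_m(S)=|\det(f_0,\dots,f_m)| .
\end{equation*}
Since $N^{N/2}/m!\ge e^{-1}(e/\sqrt m)^m$, the theorem follows if $\gamma$ is small enough.
\end{proof}

\section{Proof of the Main Theorem \ref{thm:main}}

We begin with the lower bound. If simplices in $I^n$ cover $Q=J_1\times\dots\times J_n$, then their $\Psi_\varepsilon$-measures add up to at least $\Psi_\varepsilon(Q)$. By Proposition \ref{prop:volume},
\begin{equation*}
\cov^*(Q)\ge e^{-o(n)}\left(\frac{\sqrt n}{e}\right)^n\prod_{i=1}^n\int_{J_i}w_\varepsilon
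\end{equation*}
for every fixed $\varepsilon>0$. As $\varepsilon\to0^+$, we have $\int_Jw_\varepsilon\to\int_Jw$ for each of the finitely many $J\in\mathcal J$. This yields
\begin{equation}\label{eqn:lower}
\cov(Q)\ge\cov^*(Q)\ge e^{-o(n)}\,\Psi(Q)\left(\frac{\sqrt n}{e}\right)^n .
\end{equation}

For the upper bound we first cover by \emph{$0/1$-polytopes}, that is, by convex hulls of vertices of the cube. A $0/1$-polytope with few vertices is a union of few $0/1$-simplices. We treat boxes in the interior of the cube in Proposition \ref{prop:inner}, and deal with the boundary afterwards.

The next lemma is a variant of the random covering method of Rogers \cite{Rogers}. Its point is that a slightly shrunken $0/1$-simplex can be translated at the price of $O(\ln m)$ further vertices.

\begin{lemma}\label{lem:translates}
Fix $\theta\in(0,\frac12)$. Let $m$ be large enough and put $b=\lceil3\log_2m\rceil$. Let $S\subset I^m$ be a $0/1$-simplex with centroid $c$, and let $\|c-p\|_\infty\le\theta^2/2$. Then the box $(1-\theta)p+\theta[\theta,1-\theta]^m$ is covered by at most
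\begin{equation*}
\frac{m^3}{\vol_m(S)}\left(\frac{\theta}{1-\theta}\right)^m
\end{equation*}
$0/1$-polytopes, each with at most $m+b+2$ vertices.
\end{lemma}

\begin{proof}
Let $Y=2^{-b}\Z^m\cap[0,1)^m$. By binary expansion, every $y\in Y$ has the form $\sum_{j=1}^b2^{-j}y^{(j)}$ with $y^{(j)}\in\{0,1\}^m$. So $y$ lies in the convex hull of these $b$ vertices and the origin. Hence
\begin{equation*}
S_y=(1-\theta)S+\theta y
\end{equation*}
lies in a $0/1$-polytope with at most $m+b+2$ vertices. We claim that for every $x$ in the box, and for $y$ uniform in $Y$,
\begin{equation}\label{eqn:probability}
\mathbb P(x\in S_y)\ge\beta:=\frac14\left(\frac{1-\theta}{\theta}\right)^m\vol_m(S).
\end{equation}

Put $h=2^{-b}\theta/(1-\theta)\le m^{-3}$ and $\Lambda=(1-\theta)^{-1}x+h\Z^m$. If $z\in S\cap\Lambda$ and $\|z-p\|_\infty<\theta^2$, then $y=(x-(1-\theta)z)/\theta$ belongs to $Y$ and $x\in S_y$. So it suffices to find $\vol_m(S)/(4h^m)$ such points $z$.

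Write $S=z_0+E\Delta$, where $\Delta$ is the standard $m$-simplex and $E$ has entries $0,\pm1$. Since $E$ is an integer matrix, $E^{-1}(\Lambda-z_0)$ is a disjoint union of $|\det E|=m!\vol_m(S)$ translates of $h\Z^m$. Fix one of these translates.

Call $\lambda\in\Delta$ good if $\|z_0+E\lambda-c\|_\infty\le\theta^2/4$. The $i$th coordinate of a uniform point of $S$ is a sum of $k=(m+1)c_i$ barycentric coordinates. It is thus distributed as the $k$th smallest of $m$ independent uniform points of $[0,1]$. By Hoeffding's inequality and a union bound, at least half of $\Delta$ is good when $m$ is large.

For good $\lambda$, round $(1-mh)\lambda$ up in each coordinate to a point $\lambda'$ of the fixed translate. Then $\lambda'\in\Delta$ and $\|\lambda'-\lambda\|_1\le2mh$. So $z=z_0+E\lambda'$ is a point of the required kind when $m$ is large. Each $\lambda'$ arises from a set of volume at most $h^m(1-mh)^{-m}\le2h^m$. Hence each translate contributes at least $1/(4\,m!\,h^m)$ points, and \eqref{eqn:probability} follows.

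As $x$ varies, the set of $y\in Y$ for which $x$ satisfies a given facet inequality of $S_y$ takes at most $|Y|+1$ values. So $\{y\in Y:x\in S_y\}$ takes at most $R=(2^{bm}+1)^{m+1}$ values. By \eqref{eqn:probability}, $\lfloor\beta^{-1}\ln R\rfloor+1$ independent random sets $S_y$ cover the box with positive probability. Since $\beta\le1$ and $\ln R=O(m^2\ln m)$, the lemma follows.
\end{proof}

\begin{proposition}[Interior Boxes]\label{prop:inner}
Let $\mathcal J$ be a finite family of intervals in $(0,1)$ and let $\varepsilon>0$. There is $C\ge1$ such that, for every $m\ge1$, every $\mathcal J$-box $Q\subset I^m$ is covered by at most
\begin{equation*}
C\,\Psi(Q)\,\big(e^{\varepsilon-1}\sqrt m\big)^m
\end{equation*}
$0/1$-polytopes, each with at most $(1+\varepsilon)m+1$ vertices.
\end{proposition}

\begin{proof}
Let $\theta>0$ be small. Cover each $J\in\mathcal J$ by consecutive intervals of the form $(1-\theta)t+\theta[\theta,1-\theta]$. Here $t$ runs through an arithmetic progression $\mathcal P_J$ with step $\theta(1-2\theta)/(1-\theta)$, which stays within distance $O(\theta)$ of $J$. By convergence of Riemann sums, we may fix $\theta$ so that $\mathcal P_J\subset(0,1)$ and
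\begin{equation}\label{eqn:riemann}
\frac{\theta}{1-\theta}\sum_{t\in\mathcal P_J}w(t)\le e^{\varepsilon/3}\int_Jw\qquad\text{for all $J\in\mathcal J$.}
\end{equation}

Let $Q=J_1\times\dots\times J_m$ with $m$ large. For each $p\in\prod_i\mathcal P_{J_i}$ choose a simplex by Theorem \ref{thm:large}, with $\min\{\varepsilon/3,\theta^2/2\}$ in place of $\varepsilon$, and apply Lemma \ref{lem:translates}. The resulting polytopes cover $Q$. By \eqref{eqn:riemann}, their number is at most
\begin{equation*}
m^3\big(e^{\varepsilon/3-1}\sqrt m\big)^m\left(\frac{\theta}{1-\theta}\right)^m\sum_p\psi(p)\le m^3\big(e^{2\varepsilon/3-1}\sqrt m\big)^m\,\Psi(Q).
\end{equation*}
This proves the claim for large $m$. For the finitely many other $m$ we use the standard triangulation of $I^m$ into $m!$ simplices and enlarge $C$.
\end{proof}

Near the boundary we sort the coordinates by their size. Small coordinates need only a small coefficient in a convex combination. They can therefore be split into many groups of low dimension, and these are cheap to cover.

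\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eqn:lower}, only the upper bound for $\cov(Q)$ remains. Split the intervals at $\frac12$. Since $\Psi$ is additive, $\cov$ is subadditive, and both are invariant under the reflections of the cube, we may assume that all intervals of $\mathcal J$ lie in $[0,\frac12]$.

Let $\varepsilon\in(0,1)$, let $k_0$ be a large integer, and put $\alpha=5\cdot2^{-k_0}$. For $J\in\mathcal J$ we set
\begin{equation*}
J'=(1-\alpha)^{-1}\big(J\cap[4^{-k_0},1]\big).
\end{equation*}
These are intervals in $(0,1)$, and $\int_{J'}w\to\int_Jw$ as $k_0\to\infty$. Let $C$ be the constant of Proposition \ref{prop:inner} for them. The same proposition gives an absolute constant $C_0$ such that, for all $m\ge1$, the box $[\frac18,\frac12]^m$ is covered by at most $(C_0\sqrt m)^m$ $0/1$-polytopes with at most $3m$ vertices each.

Let $n\ge2^{k_0}$ and $k_1=\lfloor\log_2n\rfloor$. For each $k=k_0,\dots,k_1$, fix a partition of $\{1,\dots,n\}$ into $2^k$ blocks of size at most $2n/2^k$. Given $x\in Q=J_1\times\dots\times J_n$, we give the index $i$ the label
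\begin{equation*}
\begin{cases}
0&\text{if $x_i>4^{-k_0}$,}\\
k&\text{if $4^{-k-1}<x_i\le4^{-k}$, where $k_0\le k\le k_1$,}\\
\infty&\text{if $x_i\le4^{-k_1-1}$.}
\end{cases}
\end{equation*}
Then
\begin{equation}\label{eqn:decomposition}
x=(1-\alpha)\,x^{(0)}+\sum_{k=k_0}^{k_1}\sum_{l=1}^{2^k}2\cdot4^{-k}\,x^{(k,l)}+\sum_{\text{$i$ of label $\infty$}}x_ie_i .
\end{equation}
Here $x^{(0)}$ is supported on the indices of label $0$, where $x_i^{(0)}\in J_i'$. The vector $x^{(k,l)}$ is supported on the indices of label $k$ in the $l$th block, where its coordinates lie in $[\frac18,\frac12]$. Since $4^{-k_1-1}<n^{-2}$, the coefficients in \eqref{eqn:decomposition} add up to at most $1-\alpha+4\cdot2^{-k_0}+1/n\le1$.

Fix a labeling, and let $j$ be the number of indices whose label is not $0$. Each of the vectors $x^{(0)}$ and $x^{(k,l)}$ with nonempty support ranges over a box in a face of $I^n$ through the origin. Cover these boxes as above, and choose one polytope from each cover. Take the convex hull of the chosen polytopes, the origin, and the vectors $e_i$ of label $\infty$. By \eqref{eqn:decomposition}, these convex hulls cover all $x\in Q$ with the given labeling. Their number is at most
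\begin{equation}\label{eqn:count}
C\prod_{\text{$i$ of label $0$}}\Big(e^{\varepsilon-1}\sqrt n\int_{J_i'}w\Big)\ \prod_{k=k_0}^{k_1}\ \prod_{\text{$i$ of label $k$}}C_0\sqrt{2n}\;2^{-k/2}.
\end{equation}
Each of them is a $0/1$-polytope with at most $n+1+r$ vertices, where $r=\lfloor\varepsilon n\rfloor+2j+1$.

Taking all labelings, we obtain a finite cover of $Q$ by closed sets. The polytopes of dimension less than $n$ may be discarded, since the union of the others is closed and contains a dense subset of $Q$. Each remaining polytope can be triangulated without new vertices. It is thus a union of at most
\begin{equation}\label{eqn:binomial}
\binom{n+1+r}{r}\le\varepsilon^{-r}(1-\varepsilon)^{-n-1}\le\varepsilon^{-2j}\,\varepsilon^{-\varepsilon n-1}(1-\varepsilon)^{-n-1}
\end{equation}
$0/1$-simplices. We multiply \eqref{eqn:count} by \eqref{eqn:binomial} and sum over all labelings. The sum factorizes, and we obtain
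\begin{equation*}
\cov(Q)\le\frac{C}{\varepsilon^{\varepsilon n+1}(1-\varepsilon)^{n+1}}\left(\frac{\sqrt n}{e}\right)^n\prod_{i=1}^n\Big(e^{\varepsilon}\int_{J_i'}w+\kappa\Big),
\end{equation*}
where
\begin{equation*}
\kappa=\frac{e}{\varepsilon^{2}}\Big(\sqrt2\,C_0\sum_{k\ge k_0}2^{-k/2}+\frac1{\sqrt n}\Big).
\end{equation*}
Fix $k_0$ so large that $e^{\varepsilon}\int_{J'}w+\kappa\le e^{2\varepsilon}\int_Jw$ for all $J\in\mathcal J$ and all $n\ge2^{k_0}$. Then
\begin{equation*}
\cov(Q)\le\frac{C}{\varepsilon(1-\varepsilon)}\left(\frac{e^{2\varepsilon}}{\varepsilon^{\varepsilon}(1-\varepsilon)}\right)^n\Psi(Q)\left(\frac{\sqrt n}{e}\right)^n,
\end{equation*}
where $C$ does not depend on $n$ or $Q$. Since $e^{2\varepsilon}/(\varepsilon^\varepsilon(1-\varepsilon))\to1$ as $\varepsilon\to0^+$, this proves \eqref{eqn:main}.
\end{proof}

\section{Applications}

\subsection{Covering a fraction of the volume}

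The measure $\Psi$ and Lebesgue measure concentrate on different parts of the cube. As a result, it is exponentially cheaper to cover $99$ percent of the cube than to cover all of it.

\begin{theorem}
Fix $\tau\in(0,1)$. The least number of $0/1$-simplices whose union has volume at least $\tau$ is $e^{o(n)}\,n^{n/2}$. The same holds for arbitrary $n$-simplices contained in $I^n$.
\end{theorem}

\begin{proof}
Note that $\int_0^1\ln w=1$. Fix $\varepsilon>0$ and let $U\subset I^n$ be a union of simplices with volume at least $\tau$. By the law of large numbers, for large $n$,
\begin{equation*}
\Psi_\varepsilon(U)\ge\frac\tau2\exp\Big(n\int_0^1\ln w_\varepsilon-\varepsilon n\Big).
\end{equation*}
The lower bound follows from Proposition \ref{prop:volume} as $\varepsilon\to0^+$.

For the upper bound, divide $[0,1]$ into $L\ge2$ equal intervals, and let $\bar w$ be the step function given by the averages of $w$ over them. Then $2\le\bar w\le2w$. By dominated convergence we may fix $L$ with $\int_0^1\ln\bar w<1+\varepsilon$. On each of the $L^n$ grid boxes $Q$ we have $\prod_i\bar w(x_i)=\Psi(Q)/\vol_n(Q)$. By the law of large numbers, the boxes with $\Psi(Q)\le e^{(1+\varepsilon)n}\vol_n(Q)$ have total volume tending to $1$. By Theorem \ref{thm:main}, they are covered by at most $e^{\varepsilon n+o(n)}n^{n/2}$ $0/1$-simplices.
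\end{proof}

\subsection{Determinants of $0/1$-matrices}

Ryser \cite{Ryser} related the largest determinant of a $0/1$-matrix with a given number of ones to symmetric designs. Theorem \ref{thm:large} supplies asymptotic substitutes for such designs, for every density and every large order.

\begin{theorem}
Let $p\in(0,1)$. There are $N\times N$ matrices $A_N$ with entries $0$ and $1$, and with all column sums $(p+o(1))N$, such that
\begin{equation*}
\lim_{N\to\infty}\frac{|\det A_N|^{1/N}}{\sqrt N}=\sqrt{p(1-p)} .
\end{equation*}
No such sequence of matrices has a larger upper limit.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:large} to $(p,\dots,p)$ with $m=N-1$, and let $\varepsilon$ tend to $0$ slowly. The matrix with rows $(1,z)$, where $z$ runs through the vertices of $S$, has determinant of absolute value
\begin{equation*}
m!\vol_m(S)\ge\big(e^{-\varepsilon}\sqrt{p(1-p)m}\big)^m .
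\end{equation*}
Replace its first column by a uniformly random $0/1$-column with $\lceil pN\rceil$ ones. By linearity, some choice retains at least the fraction $p$ of this value.

Conversely, write the $i$th column of $A_N$ as $c_i\mathbf 1+g_i$, where $g_i$ is orthogonal to $\mathbf 1=(1,\dots,1)$. Then $\|g_i\|_2^2=Nc_i(1-c_i)$ with $c_i=p+o(1)$, and $\det(g_1,\dots,g_N)=0$. By multilinearity and Hadamard's inequality,
\begin{equation*}
|\det A_N|\le\sqrt N\sum_{i=1}^N\prod_{j\ne i}\|g_j\|_2=e^{o(N)}\big(p(1-p)N\big)^{N/2}.\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed.\ (2016), Wiley.

\bibitem{BL} I.~B\'ar\'any and D.~G.~Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika \textbf{35} (1988), 274--291.

\bibitem{BSW} F.~Besau, C.~Sch\"utt and E.~M.~Werner, \emph{Flag numbers and floating bodies}, Adv.\ Math.\ \textbf{338} (2018), 912--952.

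\bibitem{BS} A.~Bliss and F.~E.~Su, \emph{Lower bounds for simplicial covers and triangulations of cubes}, Discrete Comput.\ Geom.\ \textbf{33} (2005), 669--686.

\bibitem{CFG} H.~T.~Croft, K.~J.~Falconer and R.~K.~Guy, \emph{Unsolved Problems in Geometry} (1991), Springer.

\bibitem{FR} P.~Frankl and V.~R\"odl, \emph{Near perfect coverings in graphs and hypergraphs}, European J.\ Combin.\ \textbf{6} (1985), 317--326.

\bibitem{Glazyrin} A.~Glazyrin, \emph{Lower bounds for the simplexity of the $n$-cube}, Discrete Math.\ \textbf{312} (2012), 3656--3662.

\bibitem{Gruenbaum} B.~Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J.\ Math.\ \textbf{10} (1960), 1257--1261.

\bibitem{Haiman} M.~Haiman, \emph{A simple and relatively efficient triangulation of the $n$-cube}, Discrete Comput.\ Geom.\ \textbf{6} (1991), 287--289.

\bibitem{HA} R.~B.~Hughes and M.~R.~Anderson, \emph{Simplexity of the cube}, Discrete Math.\ \textbf{158} (1996), 99--150.

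\bibitem{Kahane} J.-P.~Kahane, \emph{Sur les polyn\^omes \`a coefficients unimodulaires}, Bull.\ London Math.\ Soc.\ \textbf{12} (1980), 321--342.

\bibitem{Mara} P.~S.~Mara, \emph{Triangulations for the cube}, J.\ Combin.\ Theory Ser.\ A \textbf{20} (1976), 170--177.

\bibitem{McFarland} R.~L.~McFarland, \emph{A family of difference sets in non-cyclic groups}, J.\ Combin.\ Theory Ser.\ A \textbf{15} (1973), 1--10.

\bibitem{OS} D.~Orden and F.~Santos, \emph{Asymptotically efficient triangulations of the $d$-cube}, Discrete Comput.\ Geom.\ \textbf{30} (2003), 509--528.

\bibitem{PS} N.~Pippenger and J.~Spencer, \emph{Asymptotic behavior of the chromatic index for hypergraphs}, J.\ Combin.\ Theory Ser.\ A \textbf{51} (1989), 24--42.

\bibitem{Pisier} G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp.\ No.\ V, \'Ecole Polytechnique.

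\bibitem{Rogers} C.~A.~Rogers, \emph{A note on coverings}, Mathematika \textbf{4} (1957), 1--6.

\bibitem{Ryser} H.~J.~Ryser, \emph{Maximal determinants in combinatorial investigations}, Canad.\ J.\ Math.\ \textbf{8} (1956), 245--249.

\bibitem{Schuett} C.~Sch\"utt, \emph{The convex floating body and polyhedral approximation}, Israel J.\ Math.\ \textbf{73} (1991), 65--77.

\bibitem{SW} C.~Sch\"utt and E.~M.~Werner, \emph{The convex floating body}, Math.\ Scand.\ \textbf{66} (1990), 275--290.

\bibitem{Smith} W.~D.~Smith, \emph{A lower bound for the simplexity of the $n$-cube via hyperbolic volumes}, European J.\ Combin.\ \textbf{21} (2000), 131--137.

\bibitem{Wallis} W.~D.~Wallis, \emph{Construction of strongly regular graphs using affine designs}, Bull.\ Austral.\ Math.\ Soc.\ \textbf{4} (1971), 41--49.

\end{thebibliography}

\end{document}
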